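\documentclass{amsart}
\usepackage{amssymb,amsmath}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\rm(\theenumi)}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Numerical ranks of inverses]{Numerical ranks of inverses, disjoint paths, and conformal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many significant singular values an off-diagonal block of the inverse of a well-conditioned sparse or hierarchical matrix can have. For positive definite matrices with any prescribed graph, the largest possible product of the first $k$ singular values is given, up to an absolute constant to the power $k$, by the least total length of $k$ disjoint paths. This contains the decay estimate of Demko, Moss and Smith and the exact rank bound that comes from Menger's theorem. As an application, we show that hierarchical matrices on a compact, doubling, uniformly perfect metric space are approximately closed under inversion. The optimal rank at accuracy $\eps$ grows like a power of $\log(1/\eps)$, and the exponent is $\max(Q,1)-1$, where $Q$ is the Ahlfors regular conformal dimension of the space.
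\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $A$ be a positive definite matrix with condition number at most $\kappa$, and let $X$, $Y$ be disjoint sets of vertices in the graph of $A$. Two facts about the block $A^{-1}[Y,X]$ are classical. By a theorem of Demko, Moss and Smith \cite{DMS}, its norm is at most a constant times $\|A^{-1}\|q^{L}$, where $L$ is the distance from $X$ to $Y$ and
\[
q=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}.
\]
And its rank is at most the size of a set that separates $X$ from $Y$, that is, by Menger's theorem, the number of disjoint paths from $X$ to $Y$. The first fact belongs to the theory of inverse-closed matrix algebras \cite{Benzi,Jaffard}. The second underlies the study of rank-structured matrices \cite{CEG} and of Gaussian graphical models \cite{STD}.

Neither fact determines the quantity that matters in computations. This is the \emph{numerical rank} of the block, the number of its singular values that exceed $\eps\|A^{-1}\|$. The first fact ignores how many paths there are, and the second ignores how long they are.

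The question is most pressing for the \emph{hierarchical matrices} of Hackbusch \cite{Hackbusch}, whose blocks between well-separated clusters of points have low rank. This format is not closed under inversion, and the solvers built on it rely on its being approximately closed. For discretized elliptic problems in $\mathbb R^d$ this has been proved by means of Caccioppoli inequalities. Ranks of order $\log^{d+1}(1/\eps)$ were obtained by Bebendorf and Hackbusch \cite{BH} and by Faustmann, Melenk and Praetorius \cite{FMP1}, and ranks of order $\log^d(1/\eps)$ by Ma \cite{Ma}; see \cite{FMP2,KM} for nonlocal operators. These results allow large condition numbers, but they need an underlying equation. For a general well-conditioned hierarchical matrix one can iterate the product estimate of \cite{GH}, at the price of a factor of the depth of the hierarchy in each multiplication. As far as we know, the true size of the ranks has remained open, and no answer has been conjectured for point sets that fill out a fractal or a general metric space.

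We solve both problems. Let $s_1\ge s_2\ge\cdots$ be the singular values of $A^{-1}[Y,X]$, and let $L_k$ be the least total length of $k$ disjoint paths from $X$ to $Y$. We prove that
\[
s_1s_2\cdots s_k\le \bigl(4\|A^{-1}\|\bigr)^k q^{L_k},
\]
and that on \emph{every} graph there is a matrix for which the opposite inequality holds with $1/2$ in place of $4$ (Theorem \ref{thm.graph}). The largest possible numerical rank is therefore, within a factor two, the number of disjoint paths of length about $\sqrt\kappa\log(1/\eps)$.

For hierarchical matrices on a metric space $Z$, the paths become chains of balls of all sizes. We show that the number of disjoint chains of at most $\ell$ balls across an annulus grows like $\ell^{Q-1}$, where $Q>1$ is the Ahlfors regular conformal dimension of $Z$. The optimal rank for positive definite matrices is then
\[
\bigl(\sqrt\kappa\,\log(1/\eps)\bigr)^{Q-1+o(1)},
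\]
whatever the number and the distribution of the points, apart from an additive term for the levels of the hierarchy above the block (Theorem \ref{thm.main}). The $o(1)$ disappears when the conformal dimension is attained. So the exponent is $d-1$ on a cube, and it is $0$ on the Sierpi\'nski gasket. In general it is not given by the Hausdorff dimension. We prove the existence of low-rank approximations, and do not discuss algorithms for finding them.

The proofs combine three ingredients. The first is that a minor of a resolvent vanishes at infinity to an order given by disjoint paths. This is known in linear systems theory \cite{CDP,vdW}. The second is a Schwarz lemma that turns this order into an estimate. Estimating determinants in place of single vectors is also how Li and Wang \cite{LW} reach the exponent $d-1$ in counting harmonic functions. The third is the description of $Q$ by combinatorial moduli, due to Carrasco Piaggio \cite{Carrasco} and, independently, to Keith and Kleiner. Our packing number for chains is a relative of the weak capacity of Bonk and Saksman \cite{BS}, and our upper bound for it follows the counting used by Lindquist \cite{Lindquist}. The lower bound uses a recursion of the kind found in \cite{BK,Carrasco}.

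Here is the plan. {\sc Section} \ref{sec.minors} proves the basic inequality for sums of localized rank-one matrices. {\sc Section} \ref{sec.graph} shows that it is sharp on every graph. In {\sc Section} \ref{sec.chains}, which contains no linear algebra, we count chains of balls. {\sc Section} \ref{sec.hier} applies these results to hierarchical matrices.

\section{Minors of inverses}\label{sec.minors}

This section bounds the singular values of a block of an inverse. We work with a class of matrices that includes both the sparse and the hierarchical ones.

\subsection{Definitions}
Throughout, $I$ is a finite set and $X,Y\subset I$ are disjoint. The submatrix of $M\in\CC^{I\times I}$ with rows in $Y$ and columns in $X$ is written $M[Y,X]$. Its singular values are listed in decreasing order and continued by zeros. For $k\le\min(|X|,|Y|)$, the product of the first $k$ of them is
\begin{equation}\label{eq.var}
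\max |\det(U^*MW)|,
\end{equation}
where $U$ and $W$ run over the isometries of $\CC^k$ into $\CC^Y$ and $\CC^X$, respectively.

For an invertible $A$, we denote by $\rk_\eps(A;Y,X)$ the number of singular values of $A^{-1}[Y,X]$ that exceed $\eps\|A^{-1}\|$. The letter $\kappa$ always stands for a number with $\kappa>1$ and $\|A\|\,\|A^{-1}\|\le\kappa$. For $s>1$ we put
\begin{equation}\label{eq.q}
q(s)=\frac{s-1}{s+1},\qquad\text{so that}\qquad \frac2s\le\log\frac1{q(s)}\le\frac2{s-1}.
\end{equation}

\begin{definition}
Let $\Sigma=(\Sigma_\alpha)_{\alpha\in J}$ be a finite family of subsets of $I$. A matrix $A$ is \emph{carried by} $\Sigma$ if $A=\sum_\alpha g_\alpha e_\alpha^*$, where the vectors $g_\alpha$ and $e_\alpha$ are supported in $\Sigma_\alpha$.

A \emph{route} of length $m$ is a sequence $i_0,\alpha_1,i_1,\dots,\alpha_m,i_m$ with $i_0\in X$, $i_m\in Y$ and $i_{j-1},i_j\in\Sigma_{\alpha_j}$ for all $j$. A family of routes has \emph{congestion} at most $c$ if each element of $I$ and of $J$ occurs in it at most $c$ times. The least total length of $k$ routes with congestion at most $c$ is denoted $L_k^{(c)}$. It is $\infty$ if there is no such family.
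\end{definition}

\subsection{Two lemmas}
In what follows, $O(t^\infty)$ means identically zero, and $q^\infty=0$. The first lemma is essentially in \cite{CDP,vdW}; its proof is short, and we include it.

\begin{lemma}\label{lem.order}
Let $T$ be a matrix indexed by a finite set $V$, and draw an arc $j\to i$ whenever $i\ne j$ and $T_{ij}\ne0$. Let $X,Y\subset V$ be disjoint, and assume that any $k$ vertex-disjoint paths from $X$ to $Y$ have at least $L$ arcs in total. If $U$ and $W$ have $k$ columns, supported in $Y$ and in $X$, respectively, then
\[
\det\bigl(U^*(1-tT)^{-1}W\bigr)=O(t^L)\qquad(t\to0).
\]
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, it suffices to treat the minor of $(1-tT)^{-1}$ with rows $Y'\subset Y$ and columns $X'\subset X$, where $|X'|=|Y'|=k$. By Jacobi's identity, this minor is
\[
\pm\det\bigl((1-tT)[V\setminus X',V\setminus Y']\bigr)\big/\det(1-tT).
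\]
A non-zero term in the expansion of the numerator comes from a bijection $\pi:V\setminus Y'\to V\setminus X'$ such that, for each $j$, either $\pi(j)=j$ or $j\to\pi(j)$ is an arc. Start at a point of $X'$ and apply $\pi$ repeatedly. Since $\pi$ is injective and omits $X'$, no vertex is repeated, and the process ends in $Y'$. For the same reason the $k$ paths so obtained are disjoint. Each of their arcs contributes a factor $t$.
\end{proof}

The second lemma passes from the order of vanishing to an estimate. Its constant depends neither on the size of the matrix nor on its condition number.

\begin{lemma}\label{lem.schwarz}
Let $H$ be Hermitian with spectrum in $[a,b]$, where $0<a<b$, and let $q=q(\sqrt{b/a})$. Let $U$ and $W$ have $k$ columns, and assume that $\det(U^*(1-zH)^{-1}W)=O(z^L)$ as $z\to0$. Then
\[
|\det(U^*H^{-1}W)|\le\bigl(4\,\|H^{-1/2}U\|\,\|H^{-1/2}W\|\bigr)^kq^L.
\]
\end{lemma}

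\begin{proof}
The matrix $\hat H=(b+a-2H)/(b-a)$ has spectrum in $[-1,1]$. For $|w|<1$, put
\[
F(w)=(1-w^2)(1-2w\hat H+w^2)^{-1}.
\]
This is a holomorphic function with positive definite real part, because
\[
\frac{1-w^2}{1-2w\cos\vartheta+w^2}=\frac12\left(\frac{1+we^{i\vartheta}}{1-we^{i\vartheta}}+\frac{1+we^{-i\vartheta}}{1-we^{-i\vartheta}}\right).
\]
From $q+q^{-1}=2(b+a)/(b-a)$ we get $F(q)=cH^{-1}$ with $c>0$. Near $w=0$ we have $F(w)=f(w)(1-z(w)H)^{-1}$, where $f$ and $z$ are holomorphic scalar functions and $z(0)=0$. Hence $\det(U^*F(w)W)=O(w^L)$.

Let $\tilde U=H^{-1/2}U$ and $\tilde W=H^{-1/2}W$. Their columns span a space $E$ of dimension $e\le2k$. We may assume that $e\ge k$, since otherwise the determinant to be estimated is zero. Let $M(w)$ be the compression of $c^{-1}H^{1/2}F(w)H^{1/2}$ to $E$. Then $M$ has positive definite real part, $M(q)=1$, and $\tilde U^*M\tilde W=c^{-1}U^*FW$. The Cayley transform $\Phi=(M-1)(M+1)^{-1}$ is holomorphic and satisfies
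\[
\|\Phi\|<1,\qquad \Phi(q)=0,\qquad M=(1+\Phi)(1-\Phi)^{-1}.
\]
Consider
\[
g(w)=\det\bigl(\tilde U^*M(w)\tilde W\bigr)\,\det\bigl(1-\Phi(w)\bigr).
\]
The first factor is bounded by $(2\|\tilde U\|\|\tilde W\|)^k$ times the product of the $k$ largest singular values of $(1-\Phi)^{-1}$. Multiplying this product by $|\det(1-\Phi)|$ leaves the product of the $e-k$ largest singular values of $1-\Phi$, which is at most $2^k$. Thus $|g|\le(4\|\tilde U\|\|\tilde W\|)^k$ on the unit disc. Since $g(w)=O(w^L)$ and $g(q)=\det(U^*H^{-1}W)$, the Schwarz lemma gives the result.
\end{proof}

\subsection{The basic inequality}

\begin{theorem}\label{thm.basic}
Let $A$ be invertible and carried by $\Sigma$, and let $s_1\ge s_2\ge\cdots$ be the singular values of $A^{-1}[Y,X]$. For every $k\ge1$, the following hold.
\begin{enumerate}
\item If $A$ is positive definite, then $s_1\cdots s_k\le(4\|A^{-1}\|)^k\,q(\sqrt\kappa)^{L_k^{(1)}}$.
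\item In general, $s_1\cdots s_k\le(4\|A^{-1}\|)^k\,q(\kappa)^{(L_k^{(2)}-k)/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $k\le\min(|X|,|Y|)$. Let $U,W$ be as in \eqref{eq.var}, and put $a=\|A^{-1}\|^{-1}$. Write $A=GE$, where $G$ has the columns $g_\alpha$ and $E$ has the rows $e_\alpha^*$.

(a) On $I\sqcup J$ consider $T=\left(\begin{smallmatrix}0&G\\E&0\end{smallmatrix}\right)$. The $I\times I$ block of $(1-tT)^{-1}$ is $(1-t^2A)^{-1}$. A path from $X$ to $Y$ with $2m$ arcs is a route of length $m$, and disjoint paths form a family of congestion one. By Lemma \ref{lem.order}, $\det(U^*(1-zA)^{-1}W)$ vanishes at $z=0$ to order at least $L_k^{(1)}$. Now apply Lemma \ref{lem.schwarz} with $H=A$ and $b=\kappa a$.

(b) Let $I'$ and $J'$ be copies of $I$ and $J$, and let $T$ be the cyclic operator
\[
\CC^I\xrightarrow{\,G^*\,}\CC^J\xrightarrow{\,E^*\,}\CC^{I'}\xrightarrow{\,E\,}\CC^{J'}\xrightarrow{\,G\,}\CC^I.
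\]
Put $H=A^*A$. The $I'\times I$ block of $(1-tT)^{-1}$ is $t^2(1-t^4H)^{-1}A^*$. A path from $X\subset I$ to $Y\subset I'$ with $2m$ arcs gives a route of length $m$, and disjoint paths now give a family of congestion at most two. By Lemma \ref{lem.order}, $\det(U^*(1-zH)^{-1}A^*W)$ vanishes at $z=0$ to order at least $(L_k^{(2)}-k)/2$. Apply Lemma \ref{lem.schwarz} to $H$, $U$ and $A^*W$. The spectrum of $H$ lies in $[a^2,\kappa^2a^2]$, we have $H^{-1}A^*=A^{-1}$ and $\|H^{-1/2}\|=\|A^{-1}\|$, and $H^{-1/2}A^*$ is unitary. This gives the stated bound.
\end{proof}

\begin{corollary}\label{cor.routes}
Let $A$ be invertible and carried by $\Sigma$, let $0<\eps<1$, and put $k=\rk_\eps(A;Y,X)$. There is a family of at least $k/2$ routes, of congestion at most two, each of length at most $2+2\kappa\log(4/\eps)$. If $A$ is positive definite, there is such a family of congestion one with lengths at most
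\[
\ell_+=\frac{2\log(4/\eps)}{\log(1/q(\sqrt\kappa))}\le\sqrt\kappa\,\log(4/\eps).
\]
\end{corollary}

\begin{proof}
For $k\ge1$ we have $s_1\cdots s_k>(\eps\|A^{-1}\|)^k$. Theorem \ref{thm.basic} and \eqref{eq.q} then give $L_k^{(2)}/k<1+\kappa\log(4/\eps)$, and $L_k^{(1)}/k<\ell_+/2$ in the positive definite case. In any family, at least half of the routes are no longer than twice the average.
\end{proof}

\section{Sparse matrices}\label{sec.graph}

We now show that Theorem \ref{thm.basic}(a) is sharp on every graph. In this section $q=q(\sqrt\kappa)$.

\subsection{An extremal matrix on a path}
Toeplitz matrices have the right rate of decay, but they lose a factor $\sqrt\kappa$. We recover this factor by putting extra mass at the two ends of the path.

\begin{lemma}\label{lem.path}
For every $m\ge1$ there is a real symmetric tridiagonal matrix $P_m$, indexed by $\{0,\dots,m\}$, with spectrum in $[1,\kappa]$, such that $\|P_m^{-1}\|=1$ and $(P_m^{-1})_{m0}=q^m/(1+q)$.
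\end{lemma}

\begin{proof}
Let $\Delta$ be the matrix of the form $\sum_{i=1}^m|u_i-u_{i-1}|^2$. It is singular, and $0\le\Delta\le4$. Let $\mu$ be diagonal, with entries $1/(1-q)$ at $0$ and $m$, and $1$ elsewhere. Put
\[
\beta=\frac{\kappa-1}4=\frac q{(1-q)^2},\qquad P_m=1+\beta\mu^{-1/2}\Delta\mu^{-1/2}.
\]
Since $\mu\ge1$, the spectrum of $P_m$ lies in $[1,\kappa]$, and it contains $1$. For $u_i=q^i$, the vector $(\mu+\beta\Delta)u$ vanishes at $1,\dots,m$ and equals $(1+q)/(1-q)$ at $0$. The formula for $(P_m^{-1})_{m0}$ follows, because $P_m^{-1}=\mu^{1/2}(\mu+\beta\Delta)^{-1}\mu^{1/2}$.
\end{proof}

\subsection{A Menger theorem for the numerical rank}
Let $\Gamma$ be a graph with vertex set $I$. Denote by $\mathcal M(\Gamma,\kappa)$ the set of positive definite matrices, with condition number at most $\kappa$, whose entries vanish at all pairs of distinct non-adjacent vertices. Let $L_k$ be the least total length of $k$ vertex-disjoint paths from $X$ to $Y$. Let $\nu(\ell)$ be the largest number of vertex-disjoint paths from $X$ to $Y$ that each have length at most $\ell$.

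\begin{theorem}\label{thm.graph}
The following hold for every finite graph $\Gamma$ and every $\kappa>1$.
\begin{enumerate}
\item For every $k\ge1$, the singular values of $A^{-1}[Y,X]$ satisfy
\[
2^{-k}q^{L_k}\le\sup_{A\in\mathcal M(\Gamma,\kappa)}\frac{s_1\cdots s_k}{\|A^{-1}\|^k}\le4^kq^{L_k}.
\]
\item For $0<\eps<1/2$, put $\ell_-=\log(1/(2\eps))/\log(1/q)$, and let $\ell_+$ be as in Corollary \ref{cor.routes}. Then
\[
\nu(\ell_-)\le\max_{A\in\mathcal M(\Gamma,\kappa)}\rk_\eps(A;Y,X)\le2\nu(\ell_+).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
A matrix in $\mathcal M(\Gamma,\kappa)$ is the sum of its entries. So it is carried by the sets $\{i,j\}$, indexed by the ordered pairs of equal or adjacent vertices. Routes of congestion one are vertex-disjoint paths in $\Gamma$. The upper bounds therefore follow from Theorem \ref{thm.basic}(a) and Corollary \ref{cor.routes}.

Conversely, take $k$ disjoint paths from $X$ to $Y$, of lengths $m_1,\dots,m_k$. Let $A$ be the direct sum of the matrices $P_{m_j}$, placed along these paths, and of the identity on the other vertices. Then $A\in\mathcal M(\Gamma,\kappa)$ and $\|A^{-1}\|=1$. The end points of the paths select a diagonal $k\times k$ submatrix of $A^{-1}[Y,X]$, with entries $q^{m_j}/(1+q)>q^{m_j}/2$. Passing to a submatrix does not increase singular values, and both lower bounds follow.
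\end{proof}

\begin{remark}
For $k=1$, part (a) is the estimate of \cite{DMS}, up to an absolute constant. If there are no $k$ disjoint paths, it says that $s_k=0$, which is the exact rank bound.
\end{remark}

\section{Chains of balls and conformal dimension}\label{sec.chains}

The routes of a hierarchical matrix are chains of balls. Here we find how many short chains can cross an annulus without sharing a ball.

\subsection{Definitions}
From now on $(Z,d)$ is a compact metric space of diameter one, and $B(z,t)$ is the open ball. We make two assumptions. The space is \emph{doubling}: each ball is covered by a bounded number of balls of half its radius. It is also \emph{uniformly perfect}: $\diam B(z,t)\ge t/K$ for some $K$ and all $0<t\le2$. Constants $c,C>0$ depend only on $Z$ and on the exponent $p$ below, unless stated otherwise.

A metric $\theta$ on $Z$ is \emph{quasisymmetric} to $d$ if, for some homeomorphism $\eta$ of $[0,\infty)$,
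\begin{equation}\label{eq.qs}
\theta(y,y')\le\eta\left(\frac{d(y,y')}{d(y,y'')}\right)\theta(y,y'')\qquad\text{whenever }y\ne y''.
\end{equation}
It is \emph{Ahlfors $p$-regular} if there is a measure that gives each $\theta$-ball of radius $t\le\diam_\theta Z$ a mass comparable to $t^p$. We call $p$ \emph{admissible} if some metric has both properties. Admissible exponents exist \cite[Chapter 14]{Heinonen}, and their infimum $Q$ is the \emph{Ahlfors regular conformal dimension} of $Z$. Replacing $\theta$ by a power $\theta^s$, $0<s<1$, shows that every $p>Q$ is admissible.

For each $m\ge0$ fix a maximal $2^{-m}$-separated set $Z_m\subset Z$, and a map $\pi_m:Z\to Z_m$ with $d(y,\pi_my)<2^{-m}$. A \emph{cell} is a pair $v=(z,m)$ with $z\in Z_m$. Its \emph{level} is $|v|=m$, and its ball is $B_v=B(z,2^{1-m})$. We write $v(y,m)=(\pi_my,m)$, so that
\begin{equation}\label{eq.leb}
B(y,2^{-m})\subset B_{v(y,m)}.
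\end{equation}
For $x\in Z$ and $n\ge0$, the two sides of the \emph{annulus} $(x,n)$ are the open sets
\[
X(x,n)=\{y:d(x,y)<2^{-n}\},\qquad Y(x,n)=\{y:d(x,y)>2^{1-n}\}.
\]

\begin{definition}
A \emph{chain} of length $m$ across $(x,n)$ is a sequence $v_1,\dots,v_m$ of cells of level at least $n$, such that consecutive balls $B_{v_j}$ intersect, the first one meets $X(x,n)$, and the last one meets $Y(x,n)$. A family of chains is \emph{disjoint} if no cell occurs in it twice. We denote by $\nu_Z(\ell)$ the supremum, over all annuli, of the size of a disjoint family of chains of length at most $\ell$ across the annulus.
\end{definition}

\subsection{The upper bound}

\begin{proposition}\label{prop.upper}
Let $p>1$ be admissible and $\ell\ge1$. Suppose that $k$ chains of length at most $\ell$ cross the same annulus, and that each cell occurs in them at most $r$ times. Then $k\le Cr\ell^{p-1}$. In particular, $\nu_Z(\ell)\le C\ell^{p-1}$.
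\end{proposition}

\begin{proof}
Let $\theta$ be a $p$-regular metric quasisymmetric to $d$, and let $(x,n)$ be the annulus. Stop each chain at its first ball that meets $Y(x,n)$. All the balls then lie in $\Omega=\{y:d(x,y)\le6\cdot2^{-n}\}$. Put $\delta=\diam_\theta\Omega$ and $\delta_v=\diam_\theta B_v$. We claim that
\begin{equation}\label{eq.count}
\#\{v:\ B_v\subset\Omega,\ t<\delta_v\le2t\}\le C(\delta/t)^p\qquad(t>0).
\end{equation}

By \eqref{eq.qs}, $B_v$ contains the $\theta$-ball of radius $\delta_v/(2\eta(1))$ about its centre. So each ball counted in \eqref{eq.count} has mass at least $ct^p$, while $\Omega$ has mass at most $C\delta^p$. It remains to see that these balls have bounded overlap. Within one level this follows from doubling. Now let $y\in B_v\cap B_w$, with $|w|=|v|+j$ and $j\ge0$. By uniform perfectness there is $y''\in B_v$ with $d(y,y'')\ge c2^{-|v|}$. Then \eqref{eq.qs} gives $\delta_w\le2\eta(C2^{-j})\delta_v$. If both cells are counted in \eqref{eq.count}, this bounds $j$. The claim is proved.

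Each chain joins a point $y\in X(x,n)$ to a point $y''\in Y(x,n)$. Here $d(y,y'')\ge2^{-n}$, and all of $\Omega$ is within distance $7\cdot2^{-n}$ of $y$. Hence $\theta(y,y'')\ge c_0\delta$, where $c_0=1/(2\eta(7))$, and the numbers $\delta_v$ along the chain add up to at least $c_0\delta$. Those with $\delta_v\le c_0\delta/(2\ell)$ contribute at most half of this amount. Summing the others over the $k$ chains, and using \eqref{eq.count} on dyadic ranges, we get
\[
\frac{kc_0\delta}2\le r\sum_{\substack{B_v\subset\Omega\\ \delta_v>c_0\delta/(2\ell)}}\delta_v\le Cr\delta\sum_{1\le2^j\le C\ell}2^{j(p-1)}\le Cr\delta\,\ell^{p-1}.\qedhere
\]
\end{proof}

\subsection{The lower bound}
Let $\mathcal F$ be a family of paths in a finite set $V$. Its \emph{$p$-modulus} is the minimum of $\sum_{y\in V}\rho(y)^p$ over the functions $\rho\ge0$ whose sum along each path of $\mathcal F$ is at least one. We use the following part of \cite[Theorem 1.3]{Carrasco}; see also \cite{Murugan}.

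\begin{theorem}[Carrasco Piaggio]\label{thm.CP}
There are $a,\lambda>1$ and maximal $a^{-j}$-separated sets $V_j\subset Z$ with the following property. Join two points of $V_j$ if the balls of radius $\lambda a^{-j}$ about them intersect. Let $M_{p,k}$ be the supremum, over all $j$ and all $x\in V_j$, of the $p$-modulus of the paths in $V_{j+k}$ from $B(x,a^{-j})$ to $Z\setminus B(x,2a^{-j})$. If $p>0$ and $\liminf_kM_{p,k}=0$, then $Q\le p$.
\end{theorem}

\begin{proposition}\label{prop.lower}
Assume that $Q>1$. Then $\nu_Z(\ell)\ge c\,\ell^{Q-1}-1$ for all integers $\ell\ge1$.
\end{proposition}

\begin{proof}
Fix $\ell$ and $p>0$, and put $N=\ell\,\nu_Z(\ell)$. This number is finite by Proposition \ref{prop.upper}. Let $h>0$, and let $V\subset Z$ be an $h/(2\lambda)$-separated set, with $\lambda$ as in Theorem \ref{thm.CP}. An \emph{$h$-path} is a sequence of distinct points of $V$ with steps of size at most $h$. Let $M_n$ be the supremum over $x\in Z$ of the $p$-modulus of the $h$-paths from $X(x,n)$ to $Y(x,n)$.

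The main step is the recursion
\begin{equation}\label{eq.rec}
M_n\le C_0(N+1)\,\ell^{-p}\max_{n<m\le n+N+3}M_m\qquad\text{if }h\le2^{-n-N-3},
\end{equation}
where $C_0$ depends only on the doubling constant.

To prove it, fix $x$. Take a maximal disjoint family of chains of length at most $\ell$ across $(x,n)$, and let $S$ be the set of its cells. Then $|S|\le N$. Every chain across $(x,n)$ that avoids $S$ has length greater than $\ell$, since otherwise we could remove its repetitions and add it to the family. For $y\in Z$, let $m(y)$ be the least $m\ge n$ with $v(y,m)\notin S$. Then $m(y)\le n+N$. Put
\[
\mathcal A=\{v(y,m(y)+3):\ d(x,y)\le2^{1-n}\}.
\]
If $m(y)=n$, this cell has level $n+3$ and its centre is within $3\cdot2^{-n}$ of $x$. Otherwise $w=v(y,m(y)-1)$ belongs to $S$, the cell has level $|w|+4$, and its centre is within $2^{1-|w|}$ of the centre of $w$. By doubling, $|\mathcal A|\le C_0(N+1)$.

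Let $y_0,\dots,y_T$ be an $h$-path from $X(x,n)$ to $Y(x,n)$, stopped at its first point in $Y(x,n)$. We cut it into pieces. Let $t_0=0$. Given $t_j<T$, put $m_j=m(y_{t_j})$, and let $t_{j+1}$ be the first $t>t_j$ with
\[
d(y_t,y_{t_j})\ge2^{-m_j-1},
\]
or $t_{j+1}=T$ if there is no such $t$. The process ends with $t_J=T$. Since $h\le2^{-m_j-3}$, we have $d(y_{t_j},y_{t_{j+1}})<2^{-m_j}$. By \eqref{eq.leb}, both points lie in the ball of the cell $v(y_{t_j},m_j)$, which is not in $S$. These $J$ cells form a chain across $(x,n)$, and so $J>\ell$.

For $0\le j\le J-2$, consider the piece $y_{t_j},\dots,y_{t_{j+1}-1}$ and the cell
\[
(z,m_j+3)=v(y_{t_j},m_j+3)\in\mathcal A.
\]
The piece starts in $X(z,m_j+3)$. Its last point is at distance at least $2^{-m_j-1}-h\ge3\cdot2^{-m_j-3}$ from its first, so it ends in $Y(z,m_j+3)$. The path thus contains at least $\ell$ disjoint pieces, each of which crosses an annulus from $\mathcal A$.

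For $\alpha\in\mathcal A$, let $\rho_\alpha$ realize the modulus of the $h$-paths across the annulus $\alpha$. Then $\rho=\ell^{-1}\max_\alpha\rho_\alpha$ has sum at least one along every $h$-path across $(x,n)$, and $\rho^p\le\ell^{-p}\sum_\alpha\rho_\alpha^p$. This proves \eqref{eq.rec}.

Suppose now that $C_0(N+1)\le\ell^p/2$. Let $n^*$ be the largest integer with $h\le2^{-n^*-N-3}$. For $m>n^*$, the set $V\cap X(x,m)$ has at most $C_1$ points, where $C_1$ depends only on $Z$, $N$ and $\lambda$. Its indicator function shows that $M_m\le C_1$. Downward induction with \eqref{eq.rec} gives
\begin{equation}\label{eq.decay}
M_n\le C_1\,2^{-(n^*-n)/(N+3)}\qquad(n\le n^*).
\end{equation}
Take $V=V_{j+k}$ and $h=2\lambda a^{-j-k}$, and choose $n$ with $2^{-n}\le a^{-j}/4<2^{1-n}$. A path from $B(x,a^{-j})$ to $Z\setminus B(x,2a^{-j})$ contains an $h$-path with the same end points. This $h$-path crosses one of boundedly many annuli $(z,n)$, namely the one in which $z$ is the image of its first point under $\pi_n$. So the modulus of all such paths is at most $CM_n$. Since $2^{-n}/h\ge a^k/(16\lambda)$, the difference $n^*-n$ tends to infinity with $k$, uniformly in $j$. By \eqref{eq.decay}, $M_{p,k}\to0$, and Theorem \ref{thm.CP} gives $Q\le p$.

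We have shown that $2C_0(\ell\,\nu_Z(\ell)+1)>\ell^p$ whenever $0<p<Q$. As $C_0$ does not depend on $p$, we may let $p$ increase to $Q$.
\end{proof}

\section{Hierarchical matrices}\label{sec.hier}

We keep the space $Z$ and the cells of the previous section, and we apply the two counting results to matrices indexed by finite subsets of $Z$.

\subsection{Definitions}

\begin{definition}
Let $I\subset Z$ be finite. A matrix $A\in\CC^{I\times I}$ is \emph{hierarchical of rank $r$} if it is a finite sum $A=\sum_vA_v$, where $A_v$ has rank at most $r$ and vanishes outside $B_v\times B_v$. It is \emph{$n$-fine} if this can be arranged with $A_v=0$ for $|v|<n$. For invertible $A$, we write
\[
\rk_\eps(A;x,n)=\rk_\eps\bigl(A;\,I\cap Y(x,n),\,I\cap X(x,n)\bigr).
\]
\end{definition}

\begin{remark}\label{rem.ex}
\begin{enumerate}
\item Adding a diagonal matrix does not raise the rank $r\ge1$ and preserves $n$-fineness. Indeed, each point lies in a cell of every level, so each diagonal entry can be given an unused cell of its own.
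\item An $\mathcal H$-matrix with geometric clustering and the usual strong admissibility condition \cite{Hackbusch}, all of whose blocks have rank at most $r$, is hierarchical of rank $O(r)$. Each block fits into a cell of comparable size, and each cell receives boundedly many blocks.
\item Suppose that each function $\psi_i$ is supported in a cell, with boundedly many functions per cell, and identify $i$ with a point of that cell. Then the Galerkin matrix of a local bilinear form is hierarchical of bounded rank. To see this, assign each entry to its coarser index $i$. The entries assigned to $i$ lie in one row and one column, and they fit into a cell at most three levels above that of $i$. If the form is bounded and coercive and the $\psi_i$ come from a Riesz basis, the condition number is bounded as well.
\end{enumerate}
\end{remark}

\subsection{The main theorem}
Let $R_Z(\eps,\kappa)$ be the supremum of $\rk_\eps(A;x,n)$ over all annuli $(x,n)$, all finite sets $I\subset Z$, and all $n$-fine hierarchical matrices $A$ of rank one with condition number at most $\kappa$.

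\begin{theorem}\label{thm.main}
Let $Z$ be compact, doubling and uniformly perfect, with Ahlfors regular conformal dimension $Q$. Let $0<\eps\le1/4$.
\begin{enumerate}
\item Let $p>1$ be admissible; any $p>\max(Q,1)$ will do. Every invertible hierarchical matrix $A$ of rank $r$ satisfies, for all $x$ and $n$,
\[
\rk_\eps(A;x,n)\le Cr\Bigl(n+\bigl(\kappa\log(1/\eps)\bigr)^{p-1}\Bigr).
\]
If $A$ is positive definite, $\kappa$ can be replaced by $\sqrt\kappa$. If $A$ is $n$-fine, the term $n$ can be omitted.
\item Let $Q>1$ and $\kappa\ge4$. There are an annulus $(x,n)$ and a positive definite, $n$-fine hierarchical matrix $A$ of rank one, with condition number at most $\kappa$, such that
\[
\rk_\eps(A;x,n)\ge c\bigl(\sqrt\kappa\,\log(1/\eps)\bigr)^{Q-1}-1.
\]
\item For every fixed $\kappa\ge4$,
\[
\lim_{\eps\to0}\frac{\log(1+R_Z(\eps,\kappa))}{\log\log(1/\eps)}=\max(Q,1)-1.
\]
\end{enumerate}
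\end{theorem}

\begin{proof}
(a) The matrix $A$ is carried by the family that consists of $r$ copies of $I\cap B_v$ for each $v$ with $A_v\ne0$. Let $k=\rk_\eps(A;x,n)$. Corollary \ref{cor.routes} provides at least $k/2$ routes of length at most $\ell$, in which each cell occurs at most $2r$ times. Here $\ell=C\kappa\log(1/\eps)$, or $\ell=C\sqrt\kappa\log(1/\eps)$ if $A$ is positive definite.

Stop each route at its first index in $Y(x,n)$. Then every cell on it meets the set $\{y:d(x,y)\le2^{1-n}\}$. At each level below $n$, only boundedly many cells meet this set. So at most $Crn$ routes contain a cell of level less than $n$, and none does if $A$ is $n$-fine. The cells of each remaining route form a chain across $(x,n)$. By Proposition \ref{prop.upper}, there are at most $Cr\ell^{p-1}$ such routes.

(b) Let $q=q(\sqrt\kappa)$, and let $\ell_-$ be as in Theorem \ref{thm.graph}. By \eqref{eq.q}, $\ell_-\ge\frac18\sqrt\kappa\log(1/\eps)$. If $\ell_-<1$ or $\nu_Z(\lfloor\ell_-\rfloor)=0$, then Proposition \ref{prop.lower} shows that the right-hand side in (b) is at most zero for small $c$, and we take the identity matrix. Otherwise choose an annulus $(x,n)$ crossed by a disjoint family of $k=\nu_Z(\lfloor\ell_-\rfloor)$ chains of length at most $\ell_-$. For each chain $v_1,\dots,v_m$, choose points
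\[
y_0\in B_{v_1}\cap X(x,n),\qquad y_j\in B_{v_j}\cap B_{v_{j+1}}\ \ (0<j<m),\qquad y_m\in B_{v_m}\cap Y(x,n).
\]
These sets are open and non-empty, hence infinite. So all the points, for all the chains, can be taken distinct. Let $I$ be the set of these points. Let $A$ be the direct sum of the matrices $P_m$ of Lemma \ref{lem.path}, placed on the sequences $y_0,\dots,y_m$.

To the cell $v_j$ assign the matrix whose four entries on $\{y_{j-1},y_j\}^2$ all equal $(P_m)_{j-1,j}$ and whose other entries vanish. It has rank one, and no cell is used twice. What is left of $A$ is diagonal. By Remark \ref{rem.ex}(a), $A$ is $n$-fine and hierarchical of rank one. As in the proof of Theorem \ref{thm.graph}, we have $\|A^{-1}\|=1$, and the block has at least $k$ singular values larger than $q^{\ell_-}/2=\eps$. Proposition \ref{prop.lower} now gives the stated bound.

(c) This follows from (a), by letting $p$ decrease to $\max(Q,1)$, and from (b) when $Q>1$.
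\end{proof}

The blockwise estimate yields an approximation of the whole inverse in the same format.

\begin{corollary}
Let $p>1$ be admissible, $D\ge2$ an integer, and $0<\eps\le1/4$. Let $I\subset Z$ be $2^{-D}$-separated, and let $A\in\CC^{I\times I}$ be invertible and hierarchical of rank $r$. There is a hierarchical matrix $B$ of rank at most
\[
Cr\Bigl(D+\bigl(\kappa\log(D/\eps)\bigr)^{p-1}\Bigr)
\]
with $\|A^{-1}-B\|\le\eps\|A^{-1}\|$. If $A$ is positive definite, $\kappa$ can be replaced by $\sqrt\kappa$.
\end{corollary}

\begin{proof}
For $i\in I$, put $z_{D+4}(i)=\pi_{D+4}(i)$, and $z_n(i)=\pi_n(z_{n+1}(i))$ for $0\le n<D+4$. Then $d(i,z_n(i))<2^{1-n}$. The fibres of $z_n$ are the \emph{clusters} of level $n$; they form nested partitions of $I$. Assign each pair $i\ne j$ to the least $n$ with $d(z_n(i),z_n(j))>6\cdot2^{-n}$. Such an $n$ exists, and $3\le n\le D+4$. By minimality, $d(z_n(i),z_n(j))\le16\cdot2^{-n}$. In this way the off-diagonal entries are divided into blocks $\tau\times\sigma$, where $\tau$ and $\sigma$ are clusters of a common level $n$. Each cluster occurs in boundedly many blocks of its level.

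If $\sigma=z_n^{-1}(z)$, then $\sigma\subset X(z,n-1)$ and $\tau\subset Y(z,n-1)$. By Theorem \ref{thm.main}(a), the block $A^{-1}[\tau,\sigma]$ is within $\eps'\|A^{-1}\|$ of a matrix of rank at most $Cr(D+(\kappa\log(1/\eps'))^{p-1})$. Form $B$ from these approximations and from the diagonal of $A^{-1}$. The set $\tau\cup\sigma$ lies in the ball of the cell $v(z,\max(n-5,0))$, and each cell receives boundedly many blocks. So $B$ is hierarchical, and its rank obeys the same bound with a larger constant. The error from each level has norm at most $C\eps'\|A^{-1}\|$. It remains to take $\eps'=\eps/(C(D+4))$.
\end{proof}

\subsection{Examples}
For the values of $Q$ quoted here, see \cite{MT,TW}.

For a cube in $\mathbb R^d$, $d\ge2$, the exponent $Q=d$ is itself admissible. Parts (a) and (b) of Theorem \ref{thm.main} then match up to constants, and the optimal rank for positive definite matrices is of order $(\sqrt\kappa\log(1/\eps))^{d-1}$. The same holds, with exponent $\log2/\log3$, for the product of an interval and the middle-thirds Cantor set.

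For the von Koch curve and the Sierpi\'nski gasket, $Q=1$, although both have Hausdorff dimension larger than one. On these sets $R_Z(\eps,\kappa)$ grows more slowly than any power of $\log(1/\eps)$.

For the Sierpi\'nski carpet, the exact value of $Q$ is not known, but $1+\log2/\log3\le Q<\log8/\log3$. The optimal exponent is therefore positive, and strictly smaller than the Hausdorff dimension minus one.

When $Q>1$ is not admissible, Theorem \ref{thm.main} determines the exponent, but it leaves open a factor that grows more slowly than any power of $\log(1/\eps)$.

\end{document}
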